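\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pre}{{\upharpoonright}}
\DeclareMathOperator{\capital}{Capital}
\DeclareMathOperator{\nbocc}{NbOcc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Probabilistic automata against deterministic rules]{Probabilistic automata that beat all deterministic selection rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorems of Agafonov and of Schnorr and Stimm, the normal sequences are those that a finite automaton cannot predict, whether by selecting letters or by betting on them. Bienvenu, Gimbert and Pulari proved that random transitions do not help a finite automaton, and asked whether they help a pushdown automaton.

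We show that they do, and that a coin lets very weak machines outperform deterministic machines of any power. We give a probabilistic one-counter automaton and a probabilistic two-way finite automaton with the following property. For every countable set of deterministic selection rules, there is a sequence from which these rules select only finite or normal subsequences, while our automata almost surely select a subsequence in which the letter $1$ has frequency one. In particular, Mises-Wald-Church stochasticity does not survive probabilistic selection with constant memory. As gamblers, the same automata win at any prescribed subexponential rate where all deterministic Turing machines with finitely many bets lose. This rate is optimal: if a probabilistic two-way finite automaton or real-time counter automaton wins at an exponential rate, then so does a one-way deterministic finite automaton.
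\end{abstract}

\maketitle

\section{Introduction}

An infinite sequence over a finite alphabet $A$ is \emph{normal} when each word $w$ occurs in it with limiting frequency $|A|^{-|w|}$. A sequence of fair coin tosses is almost surely normal, but so is the very regular sequence
\[
0\;1\;00\;01\;10\;11\;000\;001\;010\ldots
\]
Normality is thus randomness as perceived by a weak observer. There are two classical ways for an observer, who reads a sequence $X$ from left to right, to demonstrate that $X$ is not random.

\begin{itemize}
\item[(I)] \emph{Selection.} Before each letter is revealed, the observer decides whether to keep it. She succeeds if the letters she keeps form an infinite sequence whose letter frequencies are not uniform.
\item[(II)] \emph{Gambling.} Before each letter is revealed, the observer may bet part of her capital on it at fair odds. She succeeds if her capital is unbounded.
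\end{itemize}

Agafonov~\cite{Aga} and Schnorr and Stimm~\cite{SS} treated the case where the observer is a deterministic finite automaton. L\'echine, Seiller and Simonsen~\cite{LSS} extended the result on selection to automata with rational transition probabilities. Bienvenu, Gimbert and Pulari~\cite{BGP} then obtained both results for arbitrary probabilistic automata (see also~\cite{BCG}).

\begin{theorem}[\cite{Aga,SS,BGP}]\label{thm:known}
For $X\in A^\omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is normal.
\item[(ii)] Every one-way probabilistic finite automaton almost surely selects from $X$ a subsequence which is finite or normal.
\item[(iii)] Every one-way probabilistic finite automaton betting on $X$ almost surely has bounded capital.
\end{itemize}
\end{theorem}

A coin is therefore useless to a one-way finite automaton. It is useful to a Turing machine: Bienvenu, Delle Rose and Steifer~\cite{BDS} built a sequence which defeats all partial computable gamblers but not a certain probabilistic one. Their gambler relies on universal computation and on the freedom to diverge with positive probability. Where, between these extremes, does a coin start to help?

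The conclusion of~\cite{BGP} poses three questions of this kind about pushdown automata. Does the success of a probabilistic pushdown selector imply that of a deterministic one? Does the same hold for gamblers? Does it hold for gamblers who win at an exponential rate? Deterministic one-counter selectors already succeed on some normal sequences, as shown by Merkle and Reimann~\cite{MR}. The issue is whether a coin adds anything to that.

We prove that it does as soon as the automaton has one counter, or may move its head backwards. Moreover, no amount of deterministic computation makes up for the coin. In the following statement a \emph{selection rule} is an arbitrary function of the letters read so far. A betting strategy has a \emph{minimum stake} if the nonzero fractions of capital that it bets are bounded away from $0$.

\begin{theorem}\label{thm:main}
There are a probabilistic real-time one-counter selector $\CC$ and a probabilistic two-way finite-state selector $\T$ over $\{0,1\}$, both using only a fair coin, with the following property. Let $\mathcal R$ be a countable set of selection rules, let $\mathcal B$ be a countable set of betting strategies, each with a minimum stake, and let $f:\N\to[1,\infty)$ tend to infinity. There is a normal sequence $X$ such that:
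\begin{itemize}
\item[(i)] Every rule in $\mathcal R$ selects from $X$ a finite or normal subsequence, and no strategy in $\mathcal B$ wins against $X$.
\item[(ii)] Almost surely, each of $\CC$ and $\T$ selects an infinite subsequence in which $1$ has frequency one, and selects at least $n/f(n)$ of the first $n$ letters for all large $n$.
\item[(iii)] If either automaton bets half its capital on $1$ whenever it would select, then almost surely its capital after $n$ letters is at least $2^{n/f(n)}$ for all large $n$.
\end{itemize}
\end{theorem}

Recall that $X$ is \emph{Mises-Wald-Church stochastic} if no partial computable selection rule succeeds on it. In the model of~\cite{SS,BGP}, a gambler is a machine with a bet attached to each control state. This makes sense whatever storage the machine has.

\begin{corollary}\label{cor:main}
There is a Mises-Wald-Church stochastic sequence which defeats every deterministic Turing machine with bets attached to its control states, and on which $\CC$ and $\T$ almost surely succeed, both as selectors and as gamblers.
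\end{corollary}

Since $\CC$ is a pushdown automaton, the first two questions of~\cite{BGP} have negative answers. The automaton $\T$ shows that Theorem~\ref{thm:known} fails for two-way probabilistic finite automata, although it holds for two-way deterministic ones, which are equivalent to one-way automata~\cite{She}. Freivalds~\cite{Fre} showed that two-way probabilistic automata recognize some non-regular languages. As selectors, they turn out to escape the computable rules altogether.

The restriction on stakes is necessary. The expected capital of $\CC$ is a computable martingale (this is the averaging argument of Buss and Minnes~\cite{BM}), and by Fatou's lemma it tends to infinity on $X$. For gamblers, our result is thus incomparable with that of~\cite{BDS}: our probabilistic machines are far weaker and almost surely never diverge, but the deterministic ones cannot make arbitrarily small bets. For selectors there is no restriction.

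Our second result shows that $f$ cannot be constant. At an exponential rate, these machines lose their advantage even over one-way deterministic finite automata.

\begin{theorem}\label{thm:exp}
Let $\GG$ be a probabilistic two-way finite-state gambler or a probabilistic real-time gambler with any number of counters, over any alphabet and with arbitrary real transition probabilities. For every $\varepsilon>0$ there are a one-way deterministic finite-state gambler $\GG'$ and a constant $c$ such that, for all words $w$,
\[
\E\,\capital(\GG,w)\le c\,2^{\varepsilon|w|}\capital(\GG',w).
\]
\end{theorem}

This answers the third question positively for real-time one-counter automata. We do not settle it for general pushdown automata, to which Theorem~\ref{thm:exp} does not extend~\cite{DN}. For counters, the theorem is close to results of Becher, Carton and Heiber~\cite{BCH} on compression, and of Cifuentes, Figueira, Bendersky and Moroni~\cite{CFBM} on the error rate of deterministic predictors. The two-way case needs a different argument.

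The idea behind Theorem~\ref{thm:main} is the following. When the input has a small excess $d$ of zeros, our automata select letters with probability of order $d$. We cut $X$ into rounds, and each round into segments whose lengths decrease quickly while $d$ increases, so that our automata pay comparable attention to all segments. A deterministic rule that selects a sizable part of one segment collects so many letters that the rest of the round cannot affect its frequencies. Hence $m$ rules can watch only about $m$ segments. We use many more, and bias the unwatched ones.

The rules are kept balanced by an adaptation of Ville's construction~\cite{Vil} (see~\cite{LOW} for a modern account). Games in which one gambler is favoured over countably many others also appear in work on restricted wagers, such as that of Bavly and Peretz~\cite{BP}. There all gamblers are deterministic and the restrictions concern absolute amounts.

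\subsection*{Notation and terminology}

We write $X=X(0)X(1)\ldots$, and $X\pre n$ for the prefix of length $n$. The number of occurrences of $u$ in $w$ is $\nbocc(u,w)$. A sequence is \emph{balanced} if each letter has frequency $1/|A|$. For binary $X$ we put $x_n=2X(n)-1\in\{-1,1\}$. The symbol $\log$ denotes the logarithm in base $2$.

A \emph{selection rule} is a function $R:\{0,1\}^*\to\{0,1\}$. It selects position $n$ of $X$ if $R(X\pre n)=1$. We say that $X$ is \emph{stochastic for $R$} if the selected subsequence is finite or balanced. A \emph{betting strategy} is a function $b:\{0,1\}^*\to[-1,1]$. Its capital starts at $1$ and is multiplied by $1+b(X\pre n)x_n$ at position $n$. It \emph{wins} if the capital is unbounded. It has a \emph{minimum stake} if, for some $\eta>0$, all its nonzero values satisfy $|b(w)|\ge\eta$.

A \emph{probabilistic real-time counter automaton} has a finite set $Q$ of states and finitely many counters with values in $\N$, initially $0$. On each input letter it draws a new state and changes each counter by $-1$, $0$ or $1$. The distribution of this move depends on the state, the letter, and the set of counters equal to $0$.

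A \emph{probabilistic two-way finite automaton} has a finite set $Q$ of states and a read-only head on a tape ${\vdash}w{\dashv}$, where $w$ is the input revealed so far. At each step it draws a new state and a head move (left, right or none, within the tape) from a distribution depending on its state and the scanned symbol. Some states are \emph{request states}. They can be entered only by a stationary move on $\dashv$, and the automaton starts in one, on the right cell of ${\vdash}{\dashv}$. In a request state, the next input letter replaces $\dashv$, a new $\dashv$ is appended, and the run continues. We require that on every input there are almost surely infinitely many requests.

Either kind of automaton becomes a \emph{selector} when we mark some states as selecting. It becomes a \emph{gambler} when we give a function $\gamma:Q\times A\to[0,\infty)$ with $|A|^{-1}\sum_a\gamma(q,a)=1$ for all $q$. If $q$ is the state just before the letter $a$ is revealed, the selector keeps $a$ when $q$ is selecting, and the gambler multiplies its capital by $\gamma(q,a)$. The capital after the word $w$, starting from $1$, is the random variable $\capital(\GG,w)$.

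\section{Deterministic prediction with arbitrary rules}

We first reduce part (i) of Theorem~\ref{thm:main} to a statement about frequencies of letters. Both lemmas are standard. The second is a form of the link between stochasticity and simple martingales found by Ambos-Spies, Mayordomo, Wang and Zheng~\cite{AMWZ}.

For a rule $R$ and a word $u$, let $R^u$ select a position when $R$ selects it and the word previously selected by $R$ ends with $u$.

\begin{lemma}\label{lem:normal}
If $X$ is stochastic for all the rules $R^u$, then the subsequence $Y$ selected by $R$ is finite or normal.
\end{lemma}

\begin{proof}
Suppose that $Y$ is infinite and that $u$ has frequency $2^{-|u|}$ in $Y$, as the empty word does. The rule $R^u$ selects the letters of $Y$ that follow an occurrence of $u$. They form an infinite, hence balanced, sequence. So $u0$ and $u1$ have frequency $2^{-|u|-1}$, and we conclude by induction.
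\end{proof}

\begin{lemma}\label{lem:stake}
Let $b$ be a strategy with minimum stake $\eta$. Partition the words $w$ with $b(w)\neq0$ into finitely many sets, on each of which $b$ varies by at most $\eta^2/8$. If $X$ is stochastic for the indicator function of each set, then $b$ does not win against $X$.
\end{lemma}

\begin{proof}
We have $\ln(1+y)\le y-y^2/4$ for $|y|\le1$, with $\ln 0=-\infty$. Fix one of the sets and a value $b_0$ taken by $b$ on it. The first $k$ bets made at prefixes in this set contribute at most
\[
b_0\sum x_n+\frac{k\eta^2}{8}-\frac{k\eta^2}{4}
\]
to the natural logarithm of the capital, where the sum is over the positions of these bets. If there are infinitely many such bets, the sum is $o(k)$. So the contribution of each set is bounded above.
\end{proof}

Every strategy with a minimum stake admits such a partition. After adding the constant rule $1$ to $\mathcal R$, we therefore obtain a countable list $R_1,R_2,\ldots$ of rules such that any $X$ which is stochastic for all of them is normal and satisfies Theorem~\ref{thm:main}(i). We fix this list for the next section.

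\section{Probabilistic selectors against all deterministic rules}

We group the positions in pairs: the \emph{index} $t$ consists of positions $2t$ and $2t+1$. We call $X(2t)$ its \emph{control letter} and $X(2t+1)$ its \emph{target}, and we write $\sigma_t=x_{2t}$. Our automata select only targets, and their decisions depend only on control letters.

\subsection{The two automata}

After reading the control letter of index $t$, the automaton $\CC$ tosses a coin $\xi_t\in\{0,1\}$ and adds $\xi_t\sigma_t$ to its counter. If this would make the counter negative, it leaves the counter at $0$ and selects the target. Otherwise it does not select.

Thus the counter always equals the sum of the terms $\xi_i\sigma_i$ so far, plus the number of selections. Two facts follow, because the counter is never negative:
\begin{align}
&\text{$\CC$ selects at least }-\textstyle\sum_{i<t}\xi_i\sigma_i\text{ targets of index less than }t;\label{eq:count}\\
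&\text{if $\CC$ selects at index $t$, then }\textstyle\sum_{i=a}^{t}\xi_i\sigma_i<0\text{ for all }a\le t.\label{eq:record}
\end{align}

After reading the control letter of index $t$, the automaton $\T$ performs a random walk on the control letters, starting from that one. From index $i$ it moves to $i-1$ with probability $2/3$ if $\sigma_i=-1$ and with probability $1/3$ if $\sigma_i=1$. Otherwise it moves to $i+1$. The walk ends when the head meets an endmarker, that is, at index $-1$ or $t+1$. The automaton then goes to $\dashv$, and selects the target if and only if the walk ended at $-1$. The probabilities $1/3$ and $2/3$ are obtained from a fair coin by rejection sampling.

On a fixed input, the decisions of $\T$ at different indices are independent. Let $p(i)$ be the probability that the walk ends at $-1$ when started at $i$. Conditioning on the first step gives $p(i-1)-p(i)=2^{\sigma_i}(p(i)-p(i+1))$. Since $p(-1)=1$ and $p(t+1)=0$, we get
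\begin{equation}\label{eq:escape}
\PP(\T\text{ selects at index }t)=\Big(\sum_{l=0}^{t+1}2^{\sigma_{t-l+1}+\dots+\sigma_t}\Big)^{-1}.
\end{equation}

The next lemma says that the drift of the control letters sets the rate of selection. It is essential that the constant $C$ does not depend on the drift.

\begin{lemma}\label{lem:drift}
Let $B\ge1$ be an integer, let $C=2^{B+3}$, and let $0<d_*\le d\le1/4$. The following holds for all sufficiently large $L$, depending only on $B,d,d_*$. Suppose that $t\ge L$, that $d_0,\dots,d_t\ge d_*$, that $d_i=d$ for $t-L<i\le t$, and that
\[
\Big|\sum_{i=a}^t(\sigma_i+d_i)\Big|\le B\qquad\text{for all }0\le a\le t.
\]
Then:
\begin{itemize}
\item[(i)] $\T$ selects at index $t$ with probability between $d/C$ and $Cd$.
\item[(ii)] The event $E_t$ that $\sum_{i=a}^t\xi_i\sigma_i<0$ for all $t-L<a\le t$ has probability at most $Cd$.
\end{itemize}
\end{lemma}

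\begin{proof}
(i) The sum in \eqref{eq:escape} is within a factor $2^B$ of
\[
\sum_{l=0}^{t+1}2^{-(d_{t-l+1}+\dots+d_t)}=\sum_{l=0}^{L}2^{-dl}+\rho,
\qquad\text{where }0\le\rho\le\frac{2^{-dL}}{1-2^{-d_*}}.
\]
As $L$ grows, this tends uniformly to $1/(1-2^{-d})$, which lies strictly between $1/d$ and $2/d$. For large $L$ the probability is thus between $2^{-B-1}d$ and $2^Bd$.

(ii) Put $Z_l=\sum_{i=t-l+1}^t(1-2\xi_i)\sigma_i$ for $l\le L$. This is a simple symmetric random walk, which we extend to all $l\in\N$. On $E_t$ we have, for $1\le l\le L$,
\[
Z_l>\sum_{i=t-l+1}^t\sigma_i\ge-dl-B.
\]
Hence $\PP(E_t)\le\PP(\tau>L)$, where $\tau$ is the first $l$ with $Z_l+dl\le-B$.

Let $\theta=4d\le1$ and $V_l=\exp(-\theta(Z_l+dl))$. Since
\[
\cosh\theta\ge1+\theta^2/2\ge e^{\theta^2/4}=e^{\theta d},
\]
the process $(V_l)$ is a submartingale. Stopped at $\tau$, it is bounded by $e^{\theta(B+1)}$. On the event $\tau=\infty$ it tends to $0$ almost surely, by the law of large numbers. Bounded convergence gives $1\le e^{\theta(B+1)}\PP(\tau<\infty)$, so
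\[
\PP(\tau=\infty)\le\theta(B+1)=4(B+1)d<Cd.
\]
Thus $\PP(\tau>L)\le Cd$ for large $L$.
\end{proof}

\subsection{Construction of the sequence}

\subsubsection*{The schedule}
For $m\ge1$ define
\[
B_m=2^{m+3},\qquad C_m=2^{B_m+3},\qquad J_m=m^2C_m^2,\qquad\lambda_m=mJ_m,
\]
and $d_{m,j}=\lambda_m^{\,j-J_m-1}$ for $1\le j\le J_m$. Choose integers $L_1\le L_2\le\cdots$ such that $L_m$ is large enough for Lemma~\ref{lem:drift} with $B=B_m$, $d_*=d_{m,1}$ and each $d=d_{m,j}$. Finally put
\[
W_m=mC_mL_m,\qquad N_{m,j}=W_m/d_{m,j},\qquad T_m=\sum_{j=1}^{J_m}N_{m,j}.
\]
Note that $N_{m,j+1}=N_{m,j}/\lambda_m$. The numbers $B_m$, $L_m$ and $C_m/d_{m,1}$ are nondecreasing in $m$ and at most $T_m$.

We divide the indices into consecutive \emph{stages} $m=1,2,\ldots$. Stage $m$ consists of finitely many \emph{rounds} of $T_m$ indices. Each round consists of $J_m$ \emph{segments}, the $j$-th of which has $N_{m,j}$ indices. An index $t$ of this segment has \emph{drift} $d_t=d_{m,j}$. So the drifts in any segment of stage $m$ add up to $W_m$, and $d_t\to0$ as $t\to\infty$.

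It remains to fix the number of rounds in each stage. Replacing $f(n)$ by $\inf_{k\ge n}f(k)$, we may assume that $f$ is nondecreasing. Let $g(t)=\min(\log t,\sqrt{f(t)})$. We make each stage long enough that
\begin{equation}\label{eq:slow}
T_m\le g(t)\qquad\text{for every index $t$ of every stage }m\ge2.
\end{equation}

\subsubsection*{The letters}
We keep an \emph{account} for each pair $(e,v)\in\{0,1\}\times\{0,1\}^*$. It has a real balance, initially $0$, and is \emph{full} once it has been used more than $|v|$ times.

Suppose that $X\pre n$ has been defined, and that position $n$ lies in the $j$-th segment of a round of stage $m$. A rule $R_r$ with $r\le m$ is \emph{saturated} in this segment if it selected at least $mN_{m,j}$ positions in the earlier segments of the same round. Position $n$ is \emph{free} if it is odd and every rule among $R_1,\dots,R_m$ that selects it is saturated.

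\begin{itemize}
\item[1.] If $n$ is free, put $X(n)=1$.
\item[2.] Otherwise, let $e=n\bmod2$ and let $\beta$ be the word $R_1(X\pre n)\cdots R_m(X\pre n)$. Let $v$ be the shortest prefix of $\beta$ such that $(e,v)$ is not full, or $v=\beta$ if there is none. We \emph{use} the account $(e,v)$ as follows. Put $X(n)=0$ if its balance is positive and $X(n)=1$ otherwise. Then add $x_n+\varepsilon_n$ to the balance, where $\varepsilon_{2t}=d_t$ and $\varepsilon_{2t+1}=0$.
\end{itemize}

By induction every balance stays in $[-2,2]$. We now establish three properties of $X$.

\begin{lemma}\label{lem:stochastic}
The sequence $X$ is stochastic for every $R_r$.
\end{lemma}

\begin{proof}
Suppose that $R_r$ selects infinitely many positions, and consider the moment just after the first $k$ of them have been filled. We show that the sum of the $x_n$ over these positions is $o(k)$.

We start with the free positions. Take a round of a stage $m\ge r$. If $R_r$ selects a free position in it, let $j$ be the first segment in which $R_r$ is saturated. The free positions selected in this round lie in segments $j,j+1,\ldots$, so there are at most $2N_{m,j}$ of them. They are preceded in the round by at least $mN_{m,j}$ selected positions. At every moment, therefore, at most a fraction $2/m$ of the positions selected in the round are free. Each stage is finite, so only $o(k)$ of the $k$ positions are free.

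The accounts with $|v|<r$ are used finitely often in total. Indeed, there are finitely many of them, and from stage $r$ on they are used only while they are not full.

The remaining selected positions use accounts $(e,v)$ in which $v$ has an $r$-th letter and this letter is $1$. Call these accounts \emph{relevant}. Conversely, every position that uses a relevant account is selected by $R_r$. The sum of $x_n+\varepsilon_n$ over the remaining positions is thus the total balance of the relevant accounts.

Fix $D\ge r$. Fewer than $2^{D+2}$ accounts have $|v|\le D$. If a relevant account with $|v|>D$ has been used, then its parent, obtained by deleting the last letter of $v$, is relevant and full. This parent has been used more than $D$ times. There are at most $k/D$ such parents, each with two children. So the total balance is at most $2(2^{D+2}+2k/D)$ in absolute value. As $D$ is arbitrary, it is $o(k)$. The terms $\varepsilon_n$ also add up to $o(k)$, since they tend to $0$.
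\end{proof}

\begin{lemma}\label{lem:sums}
If $t$ is in stage $m$ and $a\le t$, then $\big|\sum_{i=a}^t(\sigma_i+d_i)\big|\le B_m$.
\end{lemma}

\begin{proof}
Even positions are never free. Up to the end of stage $m$, each initial sum of the $\sigma_i+d_i$ is therefore the total balance, at that time, of the accounts $(0,v)$ with $|v|\le m$. There are fewer than $2^{m+1}$ of them, so the sum is at most $2^{m+2}$ in absolute value. The sum in the statement is a difference of two initial sums.
\end{proof}

Call an index $t$ \emph{blocked} if position $2t+1$ is not free.

\begin{lemma}\label{lem:blocked}
In a round of stage $m$, the drifts of the blocked indices add up to at most $2mW_m$.
\end{lemma}

\begin{proof}
The target of a blocked index is selected by some unsaturated $R_r$ with $r\le m$. It suffices to show that each rule accounts for a total drift of at most $2W_m$.

The rule $R_r$ is unsaturated in the first segment. Once saturated, it remains so until the end of the round, because the thresholds decrease. Let $j_*$ be the last segment in which it is unsaturated. That segment contributes at most $W_m$. For $j<j_*$, the rule is unsaturated in segment $j+1$, so it selected fewer than $mN_{m,j+1}$ positions in segment $j$. These contribute at most
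\[
mN_{m,j+1}\,d_{m,j}=mW_m/\lambda_m=W_m/J_m.
\]
There are fewer than $J_m$ such segments.
\end{proof}

\subsection{The runs of the automata}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:stochastic} and the choice of the $R_r$ show that $X$ is normal and satisfies (i).

Fix one of the two automata. Let $K(t)$ be the number of indices less than $t$ at which it selects, and let $K_0(t)$ be the number of those that are blocked. Writing $m(i)$ for the stage of $i$, put
\[
\Lambda(t)=\sum_{i<t}\frac{d_i}{C_{m(i)}}.
\]
Every term is at least $1/T_{m(t)}$. By \eqref{eq:slow}, for large $t$,
\begin{equation}\label{eq:lambda}
\Lambda(t)\ge t/g(t)\ge t/\log t.
\end{equation}
We will show that almost surely
\begin{equation}\label{eq:goal}
K_0(t)=o(\Lambda(t))\qquad\text{and}\qquad K(t)\ge(1-o(1))\Lambda(t).
\end{equation}

An index of stage $m$ is \emph{early} if it is among the first $L_m$ of its segment. By Lemma~\ref{lem:sums}, Lemma~\ref{lem:drift} applies at every other index of the stage, with $B=B_m$ and $L=L_m$. For $\T$, let $U_i$ be the indicator of a selection at index $i$. For $\CC$, let $U_i=1$ if $i$ is early, and let $U_i$ be the indicator of $E_i$ otherwise. In both cases a selection at $i$ implies $U_i=1$; for $\CC$ this is \eqref{eq:record}.

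The variables $U_i$ with $i<t$ in a given residue class modulo $L_{m(t)}$ are independent, and there are at most $\log t$ classes for large $t$. Fix a set $H$ of indices. By Hoeffding's inequality, the sum of the $U_i$ over those $i<t$ in $H$ that lie in one class deviates from its mean by more than $t^{2/3}$ with probability at most $2\exp(-2t^{1/3})$. The Borel-Cantelli lemma and \eqref{eq:lambda} give, almost surely,
\begin{equation}\label{eq:conc}
\sum_{i<t,\ i\in H}(U_i-\E U_i)=O(t^{2/3}\log t)=o(\Lambda(t)).
\end{equation}

A round of stage $m$ contributes
\[
\Gamma_m=J_mW_m/C_m=m^2C_mW_m
\]
to $\Lambda$. It has $J_mL_m=\Gamma_m/m$ early indices. By Lemmas~\ref{lem:drift} and~\ref{lem:blocked}, the sum of $\E U_i$ over its blocked indices is at most
\[
\Gamma_m/m+2mC_mW_m=3\Gamma_m/m.
\]
The round in progress at index $t$ has at most $\log t$ indices, by \eqref{eq:slow}. Since each stage is finite, the sum of $\E U_i$ over the blocked $i<t$ is $o(\Lambda(t))$. The set of blocked indices does not depend on the coins, so \eqref{eq:conc} yields the first half of \eqref{eq:goal}.

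For $\T$, Lemma~\ref{lem:drift}(i) shows that the sum of $\E U_i$ over a whole round is at least $\Gamma_m-\Gamma_m/m$. The second half of \eqref{eq:goal} then follows from \eqref{eq:conc} with $H=\N$. For $\CC$, we use \eqref{eq:count}, Hoeffding's inequality with the Borel-Cantelli lemma, and Lemma~\ref{lem:sums}. Almost surely,
\[
K(t)\ge-\frac12\sum_{i<t}\sigma_i-O(t^{2/3})\ge\frac12\sum_{i<t}d_i-O(t^{2/3})\ge(1-o(1))\Lambda(t).
\]
This proves \eqref{eq:goal}.

The target of an index that is not blocked is $1$. By \eqref{eq:goal}, the selected subsequence is infinite and $1$ has frequency one in it. With $t=\lfloor n/2\rfloor$, the number of selections among the first $n$ letters is $K(t)$. For large $n$ we have
\[
K(t)\ge(1-o(1))\frac{t}{\sqrt{f(n)}}\ge\frac{2n}{f(n)},
\]
which gives (ii). Finally, the logarithm of the capital in (iii) is at least
\[
(K(t)-K_0(t))\log(3/2)-K_0(t).
\]
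As $\log(3/2)>1/2$, this eventually exceeds $K(t)/2\ge n/f(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\mathcal R$ contain every partial computable rule, extended by $0$ where it is undefined, and apply Theorem~\ref{thm:main} with $f(n)=\log(n+2)$. The resulting $X$ is Mises-Wald-Church stochastic. Consider a deterministic machine with a bet attached to each control state. For each state $q$, the prefixes after which it bets from $q$ define a rule in $\mathcal R$. Its strategy is constant on each of these finitely many sets. By Lemma~\ref{lem:stake} it loses, whatever the real values of its bets.
\end{proof}

This also shows why the method of~\cite{BGP} stops at normality. It rests on the fact that pairing a normal sequence letter by letter with a random one almost surely gives a normal sequence. The analogue for Mises-Wald-Church stochasticity is false: a deterministic one-counter automaton can simulate $\CC$ on the paired sequence, taking its coins from the second component.

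\section{The Schnorr-Stimm theorem at exponential rate}

We now prove Theorem~\ref{thm:exp}, over an arbitrary alphabet $A$. We bound the gain on a block of letters by a function of that block alone, and then normalize this function into a betting strategy, as in Shtarkov's approach to universal coding~\cite{Sht}.

\begin{lemma}\label{lem:block}
Let $\GG$ be as in Theorem~\ref{thm:exp}. There is a constant $s$ such that, for every large $\ell$, some function $h:A^\ell\to[1,\infty)$ has average at most $\ell^s$ and satisfies
\[
\E\,\capital(\GG,uv)\le h(v)\,\E\,\capital(\GG,u)\qquad\text{for all }u\in A^*,\ v\in A^\ell.
\]
\end{lemma}

For two-way automata we need the forest formula for absorption probabilities. Formulas of this kind were applied to two-way automata by Dwork and Stockmeyer~\cite{DS}. Our difficulty is that the prefix $u$ is arbitrarily long, so the probabilities associated with it admit no positive lower bound in terms of $\ell$.

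\begin{lemma}[{\cite[Chapter~6, \S3]{FW}; see also \cite{PT}}]\label{lem:forest}
Consider a Markov chain with transition matrix $P$ on a finite set $V$. Let $Z$ be a set of absorbing states that can be reached from every state. A \emph{forest} is a map $\pi:V\setminus Z\to V$ whose iteration leads every state into $Z$, and its weight is $\prod_{y\notin Z}P(y,\pi(y))$. For $y\notin Z$ and $z\in Z$, the probability of absorption at $z$ from $y$ is the total weight of the forests that lead $y$ to $z$, divided by the total weight of all forests.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Suppose first that $\GG$ has $k$ counters. For a configuration $z$, let $F_z(v)$ be the expected factor by which the capital is multiplied when $v$ is read from $z$. By fairness $F_z$ has average $1$ on $A^\ell$. As in~\cite{BCH,CFBM}, it is unchanged if every counter value above $\ell$ is replaced by $\ell$. We can thus take $h=1+\sum_zF_z$, where the sum is over the $|Q|(\ell+1)^k$ truncated configurations.

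Now let $\GG$ be two-way. For a prefix $u$, let $M_u(q,q')$ be the probability that $\GG$, started in state $q$ on the last cell of ${\vdash}u$, first leaves this word to the right in state $q'$. Let $M_u(q,\dagger)$ be the probability that it never leaves. For the purpose of later bets we may replace ${\vdash}u$ by a single cell $\lhd$. On this cell the automaton moves right or stops for ever, according to the matrix $M=M_u$, whose rows sum to $1$.

Given that the letter following $u$ is requested in state $q_0$, the expected factor gained on $v\in A^\ell$ is
\begin{equation}\label{eq:factor}
F(M,q_0,v)=\sum_{q_1,\dots,q_{\ell-1}}\ \prod_{i=0}^{\ell-1}\gamma(q_i,v(i))\prod_{i=1}^{\ell-1}P_i(M).
\end{equation}
Here $P_i(M)$ is the probability that the next request is made in state $q_i$, when the automaton starts in state $q_{i-1}$ on the letter $v(i-1)$ of the tape ${\lhd}\,v(0)\cdots v(i-1)\,{\dashv}$. For any $M$ and $q_0$, the average of $F(M,q_0,\cdot)$ is at most $1$. To see this, average over $v(\ell-1)$, sum over $q_{\ell-1}$, average over $v(\ell-2)$, and so on.

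\smallskip
\emph{Types of matrices.} For a map $\varphi:Q\to Q\cup\{\dagger\}$ put $M^\varphi=\prod_qM(q,\varphi(q))$. Let $D$ be the number of such maps. Partition the real line into $(-\infty,-\ell^2)$, $[\ell^2,\infty)$, and $2\ell^3$ intervals of length $1/\ell$. The \emph{type} of $M$ records which entries of $M$ vanish and, for all $\varphi,\psi$ with $M^\varphi M^\psi>0$, which part contains $\ln(M^\psi/M^\varphi)$. The number of types is bounded by a polynomial in $\ell$. We claim that, for large $\ell$, any two matrices $M$ and $\widetilde M$ of the same type satisfy
\begin{equation}\label{eq:compare}
P_i(M)\le e^{2/\ell}P_i(\widetilde M)+e^{-\ell^2/2},
\end{equation}
uniformly in $v$, $i$, $q_{i-1}$ and $q_i$.

Consider the Markov chain on the pairs (state, cell), together with $\dagger$. Declare absorbing the state $\dagger$, the request configurations on $\dashv$, and all configurations from which none of these can be reached. This set is the same for $M$ and $\widetilde M$, since they have the same zero entries. If it contains the starting configuration, both probabilities vanish.

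Otherwise we apply Lemma~\ref{lem:forest}. A nonzero forest weight is a product of one entry of $M$ for each non-absorbing configuration on $\lhd$, and of at most $|Q|\ell$ transition probabilities of $\GG$. Multiply the numerator and denominator by the sums of the remaining rows of $M$, which equal $1$, and expand. We obtain
\[
P_i(M)=\frac{\sum_\varphi a_\varphi M^\varphi}{\sum_\varphi b_\varphi M^\varphi},\qquad 0\le a_\varphi\le b_\varphi\le1,
\]
with the same coefficients for $\widetilde M$. The bound $b_\varphi\le1$ holds because $b_\varphi$ is the probability of some set of independent choices of successors for the non-absorbing configurations outside $\lhd$. Each nonzero $b_\varphi$ is at least $\kappa^\ell$, where $\kappa$ is the $|Q|$-th power of the least positive transition probability of $\GG$. Now write
\[
P_i(M)=\sum_{\varphi\,:\,a_\varphi M^\varphi>0}\frac{a_\varphi}{S_\varphi(M)},
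\qquad S_\varphi(M)=\sum_\psi b_\psi\frac{M^\psi}{M^\varphi},
\]
and fix a term $\varphi$. There are two cases.

\begin{itemize}
\item Some $\psi$ with $b_\psi>0$ has $M^\psi/M^\varphi\ge e^{\ell^2}$. Then the term is at most $\kappa^{-\ell}e^{-\ell^2}$.
\item There is no such $\psi$. Then equality of types gives
\[
\widetilde M^\psi/\widetilde M^\varphi\le e^{1/\ell}M^\psi/M^\varphi+e^{-\ell^2}
\]
whenever $b_\psi>0$. Since $S_\varphi(M)\ge b_\varphi\ge\kappa^\ell$, for large $\ell$ we have
\[
S_\varphi(\widetilde M)\le e^{1/\ell}S_\varphi(M)+De^{-\ell^2}\le e^{2/\ell}S_\varphi(M).
\]
So the term is at most $e^{2/\ell}$ times the corresponding term for $\widetilde M$.
\end{itemize}
Adding up at most $D$ terms proves \eqref{eq:compare}.

\smallskip
\emph{The function $h$.} All the $P_i$ lie in $[0,1]$, so \eqref{eq:compare} implies
\[
\prod_iP_i(M)\le e^2\Big(\prod_iP_i(\widetilde M)+2^\ell e^{-\ell^2/2}\Big).
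\]
In \eqref{eq:factor} there are at most $|Q|^\ell$ terms, and $\gamma\le|A|$. For large $\ell$ it follows that
\[
F(M,q_0,v)\le e^2F(\widetilde M,q_0,v)+1.
\]
Choose one matrix $\widetilde M$ of each type that occurs among the $M_u$, and let
\[
h(v)=1+e^2\sum_{\widetilde M,\,q_0}F(\widetilde M,q_0,v).
\]
This function bounds every $F(M_u,q_0,v)$, and its average is bounded by a polynomial in $\ell$. We conclude by conditioning on the run up to the request that follows $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $\ell$ large enough for Lemma~\ref{lem:block} and such that $\ell^s\le2^{\varepsilon\ell}$. Extend $h$ to shorter words by $h(v)=|A|^{-1}\sum_ah(va)$. Its value $h_0$ on the empty word satisfies $1\le h_0\le2^{\varepsilon\ell}$.

The gambler $\GG'$ cuts its input into blocks of length $\ell$. It remembers the part $v$ of the current block read so far, and uses the fair bet $\gamma'(v,a)=h(va)/h(v)$. Let $w$ consist of full blocks $v_1,\dots,v_k$ and a shorter remainder. Since $h\ge1$ and $\gamma\le|A|$,
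\[
\capital(\GG',w)\ge h_0^{-k-1}\prod_{i=1}^kh(v_i),
\qquad
\E\,\capital(\GG,w)\le|A|^\ell\prod_{i=1}^kh(v_i).
\]
The theorem follows with $c=|A|^\ell h_0$.
\end{proof}

Markov's inequality and the Borel-Cantelli lemma now show that for every $X$, almost surely,
\begin{equation}\label{eq:as}
\capital(\GG,X\pre n)\le2^{2\varepsilon n}\capital(\GG',X\pre n)\qquad\text{for all large }n.
\end{equation}
So if $\GG$ wins at an exponential rate with positive probability, then a deterministic finite automaton does too, with an arbitrarily small loss in the exponent. In the language of~\cite{DLLM}, these gamblers define the usual finite-state dimension. We also obtain the forms of the two classical theorems that remain true for them.

\begin{theorem}[Agafonov and Schnorr-Stimm theorems for two-way and counter automata]
Consider either the probabilistic two-way finite automata or the probabilistic real-time counter automata. For $X\in A^\omega$, the following are equivalent.
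\begin{itemize}
\item[(i)] $X$ is normal.
\item[(ii)] Every gambler $\GG$ almost surely satisfies $\capital(\GG,X\pre n)\le2^{o(n)}$.
\item[(iii)] For every selector, almost surely, the selected positions have lower density $0$ or the selected subsequence is normal.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By Theorem~\ref{thm:known}, the capital of $\GG'$ in \eqref{eq:as} is bounded. Let $\varepsilon$ tend to $0$ along a sequence.

$(ii)\Rightarrow(iii)$. Let $Y_n$ be the word selected from $X\pre n$. Fix $u\in A^*$, $a\in A$ and a rational $\eta$ with $0<|\eta|\le1/2$. Consider the gambler that simulates the selector and remembers the last $|u|$ selected letters. When these form $u$ and the next letter $a'$ is to be selected, it multiplies its capital by $1+\eta(\mathbf 1_{a'=a}-1/|A|)$. It makes no other bets. Put
\[
\Delta_n=\nbocc(ua,Y_n)-\nbocc(u,Y_n)/|A|.
\]
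Since $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, the natural logarithm of the capital is at least $\eta\Delta_n-\eta^2n-O(1)$. Applying (ii) with arbitrarily small $\eta$ of both signs, we find that almost surely $\Delta_n=o(n)$ for all $u$ and $a$. If the selected positions have positive lower density, then $\Delta_n=o(|Y_n|)$, and normality follows by induction on $|u|$.

$(iii)\Rightarrow(i)$. Select every letter.
\end{proof}

\section{Conclusion}

For automata with a counter or a two-way head, the value of a coin depends on the rate of success. At every subexponential rate, a fixed probabilistic automaton succeeds on a sequence that defeats any given countable set of deterministic rules. At an exponential rate, the coin, the counters and the backward moves can all be removed.

Our construction uses the fact that deterministic rules read the long segments of a round before the short ones. A Kolmogorov-Loveland rule may read positions in any order, and could start with the short segments. Can a probabilistic selector that reads from left to right, and almost surely never diverges, succeed on a Kolmogorov-Loveland stochastic sequence?

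A second question concerns real transition probabilities. When the probabilities and bets of our automata are computable, so is their expected capital, and this is what forces the minimum stake in Theorem~\ref{thm:main}. Can a two-way finite-state gambler with arbitrary real probabilities win almost surely against a computably random sequence?

\end{document}
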